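# Convergence to a steady state for degenerate nonlinear Fokker–Planck flows with arbitrary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded orbit of an order-preserving, $L^1$-contractive nonlinear Fokker–Planck flow converges to a steady state. The drift need not be a gradient. The diffusion may be anisotropic, degenerate or singular, the coefficients need only be measurable in space, and no confinement is assumed. For the equation of Barbu and Röckner we show that the $\omega$-limit set is a single point. We also identify the limit for gradient drifts and find the sharp condition on the diffusion under which the limit depends only on the mass. The convergence proof uses no free energy and no strong maximum principle. It combines Krylov's estimate with Dilworth's theorem on chains and antichains.

## 1. Introduction

Barbu and Röckner [BR22] study the $L^1$-contraction semigroup of

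$$u_t=\Delta\beta(u)-\operatorname{div}\big(D(x)\,b(u)\,u\big)\quad\text{in }(0,\infty)\times\mathbb R^d. \tag{1}$$

This equation governs the laws of a density-dependent McKean–Vlasov diffusion. The basic question is whether $u(t)$ converges as $t\to\infty$.

### Previous results

For a class of gradient drifts $D=-\nabla\Phi$, convergence is obtained in [BR23] when $0<\gamma_0\le\beta'\le\gamma_1$. When $\beta'(0)=0$ is allowed, [BR22] obtains a compact $\omega$-limit set on which the flow acts by isometries, and [BRe] obtains convergence of time averages. These results leave periodic and almost periodic motion open.

Other convergence theorems for degenerate diffusion with a potential rest on a free energy. They include those of Bertsch–Hilhorst [BH], Carrillo et al. [CJMTU], Carrillo–Fernández-Jiménez–Gómez-Castro [CFG], Fernández-Jiménez [FJ], and Huang–Röckner–Wang [HRW]. Some of these also give rates.

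Without a potential, convergence is known under other structural assumptions:

- for linear equations, by Doob's theorem and its extensions [GG];
- for periodic fluxes with linear diffusion [Da];
- for boundary-driven equations admitting a relative entropy [BLMV];
- for $x$-independent coefficients on the torus [CP].

To my knowledge, no general convergence theorem was known for degenerate diffusion with a non-gradient drift, even for $u_t=\Delta u^m-\operatorname{div}(Du)$ with $D$ smooth.

### The main theorem

Let $\Omega\subset\mathbb R^d$ be open, $d\ge1$, and write $\|\cdot\|$ for the $L^1(\Omega)$ norm. Consider

$$u_t=\sum_{i,j}\partial_i\partial_jA_{ij}(x,u)-\operatorname{div}F(x,u), \tag{2}$$

where

$$A(x,r)=\int_0^ra(x,\xi)\,d\xi,\qquad F(x,r)=\int_0^rv(x,\xi)\,d\xi .$$

The coefficients $a$ and $v$ are Borel and locally integrable in $\xi$, and the matrix $a$ is symmetric and positive semidefinite. Put

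$$\Lambda(x,r)=\int_0^r(1+|a|+|v|)(x,\xi)\,d\xi .$$

Our only ellipticity assumption is the following.

**(N)** For a.e. $x$, the set $\{\xi:\det a(x,\xi)>0\}$ has positive measure in every interval.

For $A=\beta(r)\,\mathrm{Id}$, this says exactly that $\beta$ is strictly increasing.

**Definition.** Let $\mathcal C\subset L^1(\Omega)$ be stable under pointwise minimum and maximum. A *flow* for (2) is a semigroup $S_t:\mathcal C\to\mathcal C$, $t\ge0$, with $S_0=\mathrm{id}$ and continuous orbits, such that:

- **(F1)** $f\le g$ implies $S_tf\le S_tg$;
- **(F2)** $\|S_tf-S_tg\|\le\|f-g\|$;
- **(F3)** every orbit $u$ satisfies $\Lambda(x,u)\in L^1_{\rm loc}([0,\infty)\times\Omega)$ and solves (2) in distributions.

A flow extends by continuity to $\overline{\mathcal C}$. A *steady state* is a point of $\overline{\mathcal C}$ fixed by every $S_t$. Boundary conditions enter only through (F1) and (F2). We do not assume that distributional solutions are unique.

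**Theorem 1.** *Assume (N). Let $S$ be a flow for (2), let $u_0\in\mathcal C$, and suppose that $u(t)=S_tu_0$ satisfies*

$$\sup_{t\ge0}\|u(t)\|<\infty,\qquad \sup_{s\ge0}\int_s^{s+1}\!\!\int_K|\Lambda(x,u)|\,dx\,dt<\infty\quad\text{for all }K\Subset\Omega. \tag{3}$$

*Then $u(t)$ converges locally in measure, as $t\to\infty$, to a steady state $U$, and*

$$\lim_{t\to\infty}\|u(t)-U\|=\lim_{t\to\infty}\|u(t)\|-\|U\|. \tag{4}$$

*The same conclusions hold for every $L^1$-limit of such initial data.*

Thus convergence holds in $L^1$ unless mass escapes or concentrates. The second bound in (3) follows from the first if $a,v$ are bounded on each $K\times\mathbb R$. It also holds if $u$ is bounded and $a,v$ are locally bounded. For porous medium and fast diffusion equations it can be dropped.

**Corollary 2.** *Let $A=\beta(r)\,\mathrm{Id}$, with $\beta$ locally absolutely continuous and strictly increasing. Let $v$ be bounded on $K\times\mathbb R$ for each $K\Subset\Omega$. Let $S$ be a flow on $\mathcal C\subset L^1_+$ with $S_t0=0$, and suppose that the data with Lipschitz orbits are dense in $\mathcal C$. Then every orbit converges locally in measure to a steady state.*

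Recall that orbits starting in the domain of an accretive generator are Lipschitz. The corollary allows $u_t=\Delta u^m-\operatorname{div}(Du)$ with any $m>0$ and any $D\in L^\infty_{\rm loc}$.

### The Barbu–Röckner equation

For (1) we make two assumptions.

**(H1)** $\beta,b\in C^1(\mathbb R)$, $b$ is bounded, and $D\in L^\infty$. Moreover $\beta(0)=0$, $\beta'(r)>0$ for $r\neq0$, and $\limsup_{r\to\infty}\beta(r)/r^{1-1/d}=\infty$.

**(H2)** $S$ is generated by an $m$-accretive operator in $L^1(\mathbb R^d)$ whose resolvents satisfy $J_\lambda0=0$. For $f\in L^1\cap L^\infty$, the function $u=J_\lambda f$ is a bounded distributional solution of

$$u-\lambda\Delta\beta(u)+\lambda\operatorname{div}(Db(u)u)=f. \tag{5}$$

Such an operator exists under (H1) if $d\ne2$, $b\ge0$, $\operatorname{div}D\in L^1_{\rm loc}$ and $(\operatorname{div}D)^-\in L^\infty$ [BR21, Lemmas 3.1 and 3.2]. No gradient structure is needed for this.

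We call the drift *confining* if $b\ge b_0>0$ on $[0,\infty)$ and one of the following holds:

- **(C1)** $x\cdot D(x)\to-\infty$ as $|x|\to\infty$;
- **(C2)** $D=-\nabla\Phi$, where $\Phi(x)\to\infty$ as $|x|\to\infty$ and $e^{-\alpha\Phi}\in L^1$ for all $\alpha>0$.

**Theorem 3.** *Assume (H1) and (H2), and let $0\le u_0\in L^1(\mathbb R^d)$.*

**(a)** *$S_tu_0$ is defined and converges in $L^1_{\rm loc}$ to a steady state $U$. This $U$ is a bounded continuous solution of the stationary equation.*

**(b)** *If the drift is confining, then $S_tu_0\to U$ in $L^1(\mathbb R^d)$.*

**(c)** *Suppose that*

$$\int_0^1\frac{\beta'(r)}r\,dr=\infty. \tag{6}$$

*Then there is at most one nonnegative steady state of each mass. So for a confining drift there is exactly one stationary probability density, and it attracts every probability density.*

**(d)** *Suppose the drift is confining with (C2), and put $g(r)=\int_1^r\frac{\beta'(s)}{sb(s)}ds$. Then $g(U)+\Phi$ is constant on each component of $\{U>0\}$. If (6) holds and $u_0\neq0$, then $U=g^{-1}(\mu-\Phi)$, with $\mu$ determined by the mass.*

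**(e)** *If (6) fails and $b=1$, there is a smooth drift satisfying (C1) and (C2) for which every semigroup as in (H2) has a continuum of stationary probability densities.*

For a confining drift, the laws of any McKean–Vlasov diffusion with marginals $S_tu_0$ therefore converge in total variation to an invariant law.

**Comparison with [BR22].** The assumptions there on $\beta$ and $b$ imply ours, and the condition $\Phi^{-m}\in L^1$ implies the integrability in (C2). Hence $\omega(u_0)$ is a single point, with no moment condition on $u_0$.

That paper also assumes $\mu_2\Delta\Phi\le b_0|\nabla\Phi|^2$ a.e., with $\nabla\Phi\in L^\infty\cap W^{1,1}_{\rm loc}$. We need only its consequence $(\operatorname{div}D)^-\in L^\infty$, and only to construct $S$. Dropping the inequality matters. Read literally, it makes $e^{-b_0\Phi/\mu_2}$ a positive subharmonic function vanishing at infinity, which is impossible.

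**Sharpness and scope.** Suppose a locally Lipschitz nondecreasing $\beta$ is constant on an interval. Entropy solutions of $u_t+\partial_1u=\Delta\beta(u)$ on the torus form a flow. Any smooth profile with values in that interval travels periodically. So, for such isotropic diffusions, (N) is necessary and sufficient for all bounded orbits to converge under every drift.

For rough drifts, arbitrary distributional solutions need not converge [Lü], so some selection principle such as (F1)–(F2) is needed. Theorem 1 takes the flow as given, and it provides no rate.

### Method

We compare finitely many time translates of one orbit. Each point $(t,x)$ and level $\xi$ cuts the translates into those above $\xi$ and those below. The levels producing a given cut define a density, which solves a *linear* Fokker–Planck equation up to a summable error. Krylov's estimate shows that cuts with small support carry little weight. The remaining cuts contain no large antichain, which rules out both oscillation in time and loss of compactness.

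The level variable comes from kinetic formulations [LPT]. Lattice methods for $\ell^1$-contractions go back to [AK] and its successors. Divisibility of time is used to exclude periodicity in the linear theory [GG]. The last step is Opial's argument [Op], applied with the $L^1$ case of the Brezis–Lieb identity.

## 2. Two lemmas

For $\varphi\in C_c^\infty((0,\infty)\times\Omega)$, define the residual

$$\mathcal R(z,\varphi)=\iint\big(z\varphi_t+A(x,z):\nabla^2\varphi+F(x,z)\cdot\nabla\varphi\big)\,dx\,dt .$$

The first lemma says that a minimum of orbits solves (2) up to an error of finite total mass.

**Lemma 4.** *Let $u_1,\dots,u_n$ be orbits in $\mathcal C$. Put $p=\min_iu_i$ and $e(t)=\|u_1(t)-p(t)\|$. Then*

$$\|p(t+h)-S_hp(t)\|\le e(t)-e(t+h). \tag{7}$$

*In particular $e$ is nonincreasing, and the minimum of two steady states in $\mathcal C$ is steady. Moreover,*

$$|\mathcal R(p,\varphi)|\le\big(e(s)-e(s')\big)\|\varphi\|_\infty\qquad\text{for }\varphi\in C_c^\infty((s,s')\times\Omega).$$

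*Proof.* By (F1), $S_hp(t)\le p(t+h)\le u_1(t+h)$. Hence

$$\|p(t+h)-S_hp(t)\|=\|S_hu_1(t)-S_hp(t)\|-e(t+h),$$

and (F2) gives (7). Consequently, for small $h$,

$$\left|\iint\frac{p(t+h)-p(t)}h\,\varphi(t)-\iint\frac{S_hp(t)-p(t)}h\,\varphi(t)\right|\le\big(e(s)-e(s')\big)\|\varphi\|_\infty .$$

The first integral tends to $-\iint p\varphi_t$ as $h\to0$. By (F3), the second equals

$$\frac1h\int_0^h\iint\big(A(x,S_rp(t)):\nabla^2\varphi(t)+F(x,S_rp(t))\cdot\nabla\varphi(t)\big)\,dx\,dt\,dr .$$

As $r\to0$, $S_rp(t)\to p(t)$ in $L^1((s,s')\times\Omega)$. Also

$$S_{t+r}p(0)\le S_rp(t)\le u_1(t+r).$$

Since $\Lambda(x,\cdot)$ is increasing and $|A|+|F|\le|\Lambda|$, the integrands are dominated by time translates of a fixed locally integrable function. They are therefore uniformly integrable, and Vitali's theorem completes the proof. ∎

The second lemma is the dual form of Krylov's estimate. We use the following theorem of Bogachev, Krylov and Röckner ([BKR]; [BKRS, Theorem 6.3.1]).

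> Let $\nu\ge0$ be a locally finite measure on an open space-time cylinder $Q'$. Let $\mathsf a\in L^1_{\rm loc}(\nu)$ be a symmetric positive semidefinite Borel matrix field. Suppose that
> $$\int(\varphi_t+\mathsf a:\nabla^2\varphi)\,d\nu\le N(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty)$$
> for all $\varphi\in C_c^\infty(Q')$. Then $(\det\mathsf a)^{1/(d+1)}\nu$ has a density in $L^{(d+1)/d}_{\rm loc}(Q')$.

**Lemma 5.** *For bounded open cylinders $Q\Subset Q'$ there is a constant $C$ with the following property. Let $w\ge0$ and the positive semidefinite matrix field $P$ be integrable on $Q'$, with $P=0$ where $w=0$. Suppose that*

$$\left|\iint(w\varphi_t+P:\nabla^2\varphi)\right|\le N(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty)\qquad\text{for all }\varphi\in C_c^\infty(Q').$$

*Then*

$$\big\|(w\det P)^{1/(d+1)}\big\|_{L^{(d+1)/d}(Q)}\le C\Big(N+\iint_{Q'}(w+|P|)\Big).$$

*Proof.* The quoted theorem, with $\nu=w\,dx\,dt$ and $\mathsf a=P/w$, shows that the left side is finite. Both sides are homogeneous of degree one in $(w,P,N)$. If no $C$ existed, there would be triples $(w_k,P_k,N_k)$ with bracket at most $2^{-k}$ and left side at least $k$. Their sum satisfies the hypothesis. Its left side is infinite, because $\det$ is monotone on positive semidefinite matrices. This is a contradiction. ∎

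## 3. Proof of Theorem 1

Fix a jointly measurable version of $u$, and put $M=\sup_t\|u(t)\|$. Define

$$\Theta(x,r)=\int_0^r\min\{1,(\det a(x,\xi))^{1/(d+1)}\}\,d\xi,\qquad \rho_K(f,g)=\int_K|\Theta(x,f)-\Theta(x,g)|\,dx .$$

Then $\rho_K(f,g)\le\|f-g\|$. By (N), $\Theta(x,\cdot)$ is strictly increasing for a.e. $x$. Hence $\rho_K(f_n,f)\to0$ implies $f_n\to f$ in measure on $K$.

Fix balls $K\Subset K'\Subset\Omega$. For $s\ge1$ put

$$Q_s=(s,s+1)\times K,\qquad Q_s'=(s-1,s+2)\times K'.$$

### 3.1. Cuts

Take a finite family of shifts $t_i\ge0$, $i\in I$, and set $u_i(t,x)=u(t+t_i,x)$. A *cut* is a nonempty proper subset $\sigma\subset I$. It *separates* $i$ and $j$ if it contains exactly one of them. Its *gap* is the possibly empty interval

$$G_\sigma(t,x)=\big\{\xi:\{i:u_i(t,x)>\xi\}=\sigma\big\}=\Big[\max_{j\notin\sigma}u_j(t,x),\ \min_{i\in\sigma}u_i(t,x)\Big).$$

Let $w_\sigma=|G_\sigma|$. For $\Psi\in\{A,F,\Lambda,\Theta\}$, let $\Psi_\sigma=\int_{G_\sigma}\partial_\xi\Psi(x,\xi)\,d\xi$. The *support* and *weight* of $\sigma$ at time $s$ are

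$$Z_\sigma(s)=\{(t,x)\in Q_s:G_\sigma(t,x)\ne\emptyset\},\qquad m_\sigma(s)=\iint_{Q_s}\Theta_\sigma .$$

The gaps of the cuts separating $i$ and $j$ partition the interval between $u_i$ and $u_j$. Therefore

$$\int_s^{s+1}\rho_K(u_i(t),u_j(t))\,dt=\sum_{\sigma\text{ separating }i,j}m_\sigma(s). \tag{8}$$

Given $\delta>0$ and $s$, call $\sigma$ *thin* if $|Z_\sigma(s)|\le\delta$, and *thick* otherwise.

**Proposition 6.**

**(i)** *If neither of two cuts contains the other, their supports are disjoint.*

**(ii)** *For each cut, $\|w_\sigma(t)\|$ has a limit as $t\to\infty$.*

**(iii)** *There is a constant $C_0$, independent of the family of shifts, with the following property. For each family there is a nonincreasing function $E:[0,\infty)\to[0,\,2|I|4^{|I|}M]$ such that, for all $i,j,\delta,s$,*

$$\sum_{\sigma\text{ thin, separating }i,j}m_\sigma(s)\le C_0\,\delta^{1/(d+1)}\big(1+E(s-1)-E(s+2)\big).$$

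*Proof.* For fixed $(t,x)$, the sets $\{i:u_i(t,x)>\xi\}$ are nested. This gives (i).

For nonempty $B\subset I$, put $p_B=\min_{i\in B}u_i$. Expanding the product $\prod_{i\in\sigma}1_{\{\xi<u_i\}}\prod_{j\notin\sigma}(1-1_{\{\xi<u_j\}})$ gives

$$1_{G_\sigma}(\xi)=\sum_{\sigma\subset B\subset I}(-1)^{|B\setminus\sigma|}\,1_{\{\xi<p_B\}} .$$

The signs sum to zero because $\sigma\ne I$. We may therefore subtract $1_{\{\xi<0\}}$ from each indicator and integrate in $\xi$. This yields

$$w_\sigma=\sum_{B\supset\sigma}(-1)^{|B\setminus\sigma|}p_B,\qquad \Psi_\sigma=\sum_{B\supset\sigma}(-1)^{|B\setminus\sigma|}\Psi(x,p_B). \tag{9}$$

Fix $i\in\sigma$. By (9), $\|w_\sigma(t)\|$ is a signed sum of the functions $\|u_i(t)-p_B(t)\|$, $B\supset\sigma$. These are nonincreasing by Lemma 4, which proves (ii).

For (iii), choose $i_B\in B$ for each $B$ and set

$$E_0(t)=\sum_B\|u_{i_B}(t)-p_B(t)\|,\qquad E=2^{|I|}E_0 .$$

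Each summand is nonincreasing and at most $2|I|M$. By (9) and Lemma 4, for $\varphi\in C_c^\infty(Q_s')$,

$$\left|\iint\big(w_\sigma\varphi_t+A_\sigma:\nabla^2\varphi+F_\sigma\cdot\nabla\varphi\big)\right|\le\big(E_0(s-1)-E_0(s+2)\big)\|\varphi\|_\infty .$$

The function $\det^{1/(d+1)}$ is concave on positive semidefinite matrices. Jensen's inequality on $G_\sigma$ thus gives $\Theta_\sigma\le(w_\sigma\det A_\sigma)^{1/(d+1)}$. Also $w_\sigma+|A_\sigma|+|F_\sigma|\le\Lambda_\sigma$. Hölder's inequality and Lemma 5 now give

$$m_\sigma(s)\le C\,|Z_\sigma(s)|^{1/(d+1)}\Big(\iint_{Q_s'}\Lambda_\sigma+E_0(s-1)-E_0(s+2)\Big),$$

where $C$ depends only on $K$ and $K'$.

Sum this over the thin cuts separating $i$ and $j$. There are at most $2^{|I|}$ of them, and their $\Lambda_\sigma$ add up to at most $|\Lambda(x,u_i)-\Lambda(x,u_j)|$. By (3), the integral of this function over $Q_s'$ is bounded independently of $s$ and of the shifts. ∎

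### 3.2. Oscillations in time die out

**Proposition 7.** *For every $h>0$, $\rho_K(u(t+h),u(t))\to0$ as $t\to\infty$.*

*Proof.* Fix $\delta>0$ and an integer $n\ge1$. Choose an integer $N$ so large that $N\delta\ge2|K|$ and $N\tau\le1$, where $\tau=h/N!$. Use the shifts

$$t_i=i\tau,\qquad i\in I=\{0,1,\dots,(2n-1)N!\}.$$

*Step 1: the indicator of a thick cut is monotone along the multiples of $N!$.*

Let $\sigma$ be thick. The $N+1$ sets $Z_\sigma(s)-(k\tau,0)$, $0\le k\le N$, lie in $(s-1,s+1)\times K$. Their total measure exceeds $2|K|$, so two of them meet. Hence there are $k\in\{1,\dots,N\}$ and a point $(t,x)$ such that both $(t,x)$ and $(t+k\tau,x)$ lie in $Z_\sigma(s)$.

Write $y_i=u(t+i\tau,x)$. For some levels $\xi,\xi'$,

$$\sigma=\{i\in I:y_i>\xi\}=\{i\in I:y_{i+k}>\xi'\}.$$

Let $i,i+k\in I$. If $\xi\le\xi'$, then $i\in\sigma$ implies $i+k\in\sigma$. If $\xi\ge\xi'$, then $i+k\in\sigma$ implies $i\in\sigma$. So $1_\sigma$ is monotone along the multiples of $k$, and $k$ divides $N!$.

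*Step 2: monotone transitions have small mass.*

Let $W(t,x)$ be the set of levels $\xi$ for which the sequence

$$\big(1_{\{u(t+lh,x)>\xi\}}\big)_{0\le l\le2n-1}$$

changes value exactly once, namely between $l=n-1$ and $l=n$. This set is the union of two gaps for the family of shifts $lh$, $0\le l\le 2n-1$. By Proposition 6(ii), the function $\gamma(t)=\int_\Omega|W(t,x)|\,dx$ has a limit.

Let $0\le k<n$ and $\xi\in W(t+kh,x)$. On the range $n-1\le l\le2n-1$, the displayed sequence then changes value exactly once, between $n-1+k$ and $n+k$. Hence the $n$ sets $W(t+kh,x)$ are disjoint, and they all lie between $u(t+(n-1)h,x)$ and $u(t+(2n-1)h,x)$. Thus $\sum_{k<n}\gamma(t+kh)\le2M$, and

$$\lim_{t\to\infty}\gamma(t)\le 2M/n .$$

*Step 3: conclusion.*

Apply (8) with $i=(n-1)N!$ and $j=nN!$. By Step 1, the gaps of the thick cuts separating $i$ and $j$ lie in $W$. Their total weight is therefore at most $\int_s^{s+1}\gamma$. For the thin cuts use Proposition 6(iii), noting that $E(s-1)-E(s+2)\to0$. After a shift in time we obtain

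$$\limsup_{s\to\infty}\int_s^{s+1}\rho_K(u(t+h),u(t))\,dt\le C_0\delta^{1/(d+1)}+\frac{2M}n .$$

Since $\delta$ and $n$ are arbitrary, the left side is zero. The integrand is uniformly continuous in $t$, because $\|u(t+r)-u(t)\|\le\|u(r)-u_0\|$. So the integrand tends to zero. ∎

### 3.3. Compactness

**Proposition 8.** *Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ is $\rho_K$-Cauchy.*

*Proof.* Otherwise, after passing to a subsequence, there is $\varepsilon>0$ with $\rho_K(u(t_k),u(t_l))\ge\varepsilon$ for all $k\ne l$. Choose $\delta>0$ and then positive integers $N,n,L$, in this order, so that

$$2C_0\delta^{1/(d+1)}\le\frac\varepsilon4,\qquad N\ge\frac{|K|}\delta,\qquad n>\Big(1+\frac{16M}\varepsilon\Big)^N,\qquad L\ge2n4^nM .$$

By Proposition 7 and dominated convergence,

$$\int_0^{3L}\rho_K(u(t_k+r),u(t_k))\,dr\le\varepsilon/4$$

for all large $k$. Take $n$ such times as the family of shifts.

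Since $0\le E\le L$, one of $s=1,4,\dots,3L-2$ satisfies $E(s-1)-E(s+2)\le1$. Fix this $s$. For $i\ne j$, the left side of (8) lies in $[\varepsilon/2,2M]$, and the thin cuts contribute at most $\varepsilon/4$. Hence

$$\frac\varepsilon4\le\sum_{\sigma\text{ thick, separating }i,j}m_\sigma(s)\le2M. \tag{10}$$

Order the thick cuts by inclusion. By Proposition 6(i), every antichain has at most $|K|/\delta\le N$ members. Dilworth's theorem [Di] says that a finite ordered set with this property can be partitioned into $N$ chains $\mathcal S_1,\dots,\mathcal S_N$, some possibly empty. Define $y(i)\in\mathbb R^N$ by

$$y_l(i)=\sum_{\sigma\in\mathcal S_l}m_\sigma(s)\,1_\sigma(i).$$

Along a chain, $1_\sigma(i)-1_\sigma(j)$ cannot take both signs. So the sum in (10) equals $|y(i)-y(j)|_{\ell^1}$.

We have found $n$ points in an $\ell^1$-ball of radius $2M$ in $\mathbb R^N$, at mutual distance at least $\varepsilon/4$. Comparing volumes gives $n\le(1+16M/\varepsilon)^N$, a contradiction. ∎

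### 3.4. The limit

Take any sequence of times tending to infinity. By Proposition 8 and a diagonal argument, it has a subsequence $t_n$ along which $\Theta(x,u(t_n))$ converges in $L^1_{\rm loc}$ and a.e. By strict monotonicity of $\Theta$, $u(t_n)$ converges a.e. in $[-\infty,\infty]$ to some $U$. Fatou's lemma gives $\|U\|\le M$.

*The limit lies in $\overline{\mathcal C}$.* Put $f_n=|u(t_n)-U|$. For fixed $i$, dominated convergence gives $\|f_i\wedge f_j\|\to0$ as $j\to\infty$. The pointwise median of $u(t_i),u(t_j),u(t_k)$ belongs to $\mathcal C$. Its distance from $U$ is at most

$$\|f_i\wedge f_j\|+\|f_i\wedge f_k\|+\|f_j\wedge f_k\|,$$

which is small if first $j$ and then $k$ are taken large.

*The limit is steady.* If $z_n\in L^1$ and $z_n\to U$ locally in measure, then

$$\|z_n-V\|-\|z_n-U\|\to\|U-V\|\qquad\text{for every }V\in L^1. \tag{11}$$

Indeed, the integrand is dominated by $|U-V|$.

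Fix $h>0$. By Proposition 7, $u(t_n+kh)\to U$ locally in measure for each integer $k\ge0$. By (11) with $V=S_hU$, and by (F2),

$$\|u(t_n+(k+1)h)-U\|+\|U-S_hU\|\le\|u(t_n+kh)-U\|+o(1).$$

Summing over $0\le k<q$ and letting $n\to\infty$ gives $q\|U-S_hU\|\le2M$ for every $q$. So $S_hU=U$.

*The limit is unique.* For a steady state $V$, the function $\|u(t)-V\|$ decreases to a limit $\ell(V)$. If $U$ and $U'$ are two limit points, (11) gives

$$\ell(U')-\ell(U)=\|U-U'\|=\ell(U)-\ell(U').$$

So $U=U'$, and $u(t)\to U$ locally in measure. Taking $V=0$ in (11) gives (4).

Finally, let $u_0^k\to u_0$ in $L^1$, where each $S_tu_0^k$ converges to a steady state $U^k$. Fatou's lemma gives $\|U^k-U^l\|\le\|u_0^k-u_0^l\|$. So $U^k$ converges in $L^1$ to a steady state $U$. Since $S_tu_0^k\to S_tu_0$ in $L^1$ uniformly in $t$, we get $S_tu_0\to U$ locally in measure, and (4) follows as before. This proves Theorem 1. ∎

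## 4. Proof of Corollary 2

It suffices to verify (3) for a Lipschitz orbit. We have $\|u(t)\|\le\|u_0\|$, and locally $\Lambda(x,u)\le C(u+\beta(u))$. So we need a local $L^1$ bound on $z=\beta(u(t))\ge0$. All constants below are independent of $t$.

Take concentric balls $B_r\subset B_{2r}\subset B_{4r}\Subset\Omega$. For a.e. $t$, the equation gives

$$\Delta z=\nu+\operatorname{div}F(x,u(t))\quad\text{in }B_{4r}.$$

Here $\nu$ is a measure whose total variation is at most the Lipschitz constant of the orbit, and $\|F(x,u(t))\|_{L^1(B_{4r})}\le C$. The Newtonian kernel and its gradient are locally integrable. Hence $z=z_1+H$, where $\|z_1\|_{L^1(B_{4r})}\le C$ and $H$ is harmonic.

Since $H\ge-|z_1|$, the mean value property gives $H\ge-C$ on $B_{2r}$. By Chebyshev's inequality, $u(t)+|z_1|\le C'$ on a subset of $B_r$ of positive measure. On that subset, $H\le\beta(C')+C'$. Harnack's inequality for $H+C$ now bounds $H$ on $B_r$. So $\int_{B_r}z$ is bounded. ∎

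## 5. Proof of Theorem 3

Let $X=L^1_+\cap L^\infty$, and fix $L>0$ with $|D(x)b(r)|\le L$.

Suppose $u,f\in L^1\cap L^\infty$ satisfy (5). Then $\beta(u)$ and $Db(u)u$ lie in $L^1\cap L^2$. It follows that $\int u=\int f$ and that $w=\beta(u)\in H^1$. So

$$\int(u-f)\zeta+\lambda\int\big(\nabla w-Db(u)u\big)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in H^1+\mathbb R. \tag{12}$$

For $f\le f'$ in $L^1\cap L^\infty$ we have

$$\|J_\lambda f'-J_\lambda f\|\le\int(f'-f)=\int(J_\lambda f'-J_\lambda f).$$

So $J_\lambda$ preserves order (the Crandall–Tartar argument) and maps $X$ to $X$.

### 5.1. Bounds uniform in time

**Lemma 9.** **(i)** *For $u_0\in X$, $\sup_{\lambda,k}\|J_\lambda^ku_0\|_\infty<\infty$.*

**(ii)** *The solutions $U\in X$ of the stationary equation with $\|U\|\le m$ are bounded by a constant depending only on $m$ and the coefficients.*

*Proof.* We use a level-set argument in the style of Talenti [Ta]. Define

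$$\Gamma(r)=\frac1{dL}\int_1^r\frac{\beta'(s)}s\,ds,\qquad\psi_R(r)=\int_r^\infty\big(\Gamma(R)-\Gamma(s)\big)_+^d\,ds .$$

For $R>2r$, Hölder's inequality gives

$$R^{1-1/d}\psi_R(r)^{1/d}\ge\int_r^R(s-r)\Gamma'(s)\,ds\ge\frac{\beta(R)-\beta(2r)}{2dL}.$$

By (H1), $\sup_R\psi_R(r)=\infty$ for each $r>0$.

Let $u,f\in X$ satisfy (5). Put $n(r)=|\{u>r\}|$ and $\mathcal M_u(r)=\int(u-r)_+=\int_r^\infty n$.

*Claim. On any open interval of positive levels where $\mathcal M_u\ge\mathcal M_f$ and $n>0$, the function $n^{1/d}+\Gamma$ is nonincreasing.*

For $r<r'$ in the interval, test (12) with

$$\zeta=\int_r^{r'}\beta'(s)1_{\{u>s\}}\,ds,$$

which is a truncation of $w$. Since $\int_{\{u>s\}}(u-f)\ge\mathcal M_u(s)-\mathcal M_f(s)\ge0$, we get $\int|\nabla\zeta|^2\le Lr'\int|\nabla\zeta|$. The Sobolev and Cauchy–Schwarz inequalities then give

$$\big(\beta(r')-\beta(r)\big)\,n(r')^{1-1/d}\le\int|\nabla\zeta|\le Lr'\big(n(r)-n(r')\big).$$

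Hence $-(n^{1/d})'\ge\Gamma'$ a.e. Since $n$ is nonincreasing, the claim follows.

(i) Let $r_0=\|u_0\|_\infty+1$, and choose $R$ with $\psi_R(r_0)>\|u_0\|$. Consider the set

$$\{f\in X:\ \|f\|=\|u_0\|,\ \ \mathcal M_f\le\psi_R\text{ on }[r_0,\infty)\}.$$

It contains $u_0$, and its elements are bounded by $R$. We show that $J_\lambda$ preserves it.

Let $f$ be in this set and $u=J_\lambda f$. The function $\mathcal M_u-\psi_R$ is negative at $r_0$ and vanishes for large $r$. Suppose it is positive somewhere in $(r_0,\infty)$. Then it is positive on a bounded open interval and zero at both endpoints. The claim applies on this interval. The derivative $(\Gamma(R)-\Gamma)_+^d-n$ is positive at some point $r$ of the interval and negative at some later point $r'$. This gives

$$n(r)^{1/d}+\Gamma(r)<\Gamma(R)<n(r')^{1/d}+\Gamma(r'),$$

contradicting the claim.

(ii) Apply the claim with $u=f=U$ on $(0,\|U\|_\infty)$. If $R<\|U\|_\infty$, then $n(s)\ge(\Gamma(R)-\Gamma(s))^d$ for $s<R$, so $\|U\|\ge\psi_R(1)$. Hence any $R$ with $\psi_R(1)>m$ bounds $U$. ∎

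### 5.2. Proof of (a)

Let $f\in X$ and $u_\lambda=J_\lambda f$. By Lemma 9 and (5), $u_\lambda\to f$ weakly in $L^2$ as $\lambda\to0$. Testing (12) with $\beta(u_\lambda)$ gives $\int(u_\lambda-f)\beta(u_\lambda)\le C\lambda$. Therefore

$$\int(u_\lambda-f)\big(\beta(u_\lambda)-\beta(f)\big)\to0 .$$

So $u_\lambda\to f$ in measure, and then in $L^1$ because the masses agree. Thus the closure of the domain of the generator contains $L^1_+$.

The Crandall–Liggett formula $S_tf=\lim_kJ_{t/k}^kf$ and Lemma 9(i) show that each orbit starting in $X$ is uniformly bounded. Passing to the limit in the implicit scheme shows that it solves (1) in distributions. Hence $S$ is a mass-preserving flow on $\mathcal C=X$, and all its orbits satisfy (3).

For $u_0\in X$, Theorem 1 now gives convergence in $L^1_{\rm loc}$ to a bounded steady state. For general $u_0$, approximate in $L^1$ by data in $X$. Their limits converge in $L^1$ and are uniformly bounded by Lemma 9(ii). So again $S_tu_0\to U\in X$ in $L^1_{\rm loc}$. In particular, every nonnegative steady state is bounded.

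Finally, $\Delta\beta(U)$ is the divergence of a bounded field. So $\beta(U)\in W^{1,q}_{\rm loc}$ for all $q<\infty$, and $U$ is continuous. ∎

### 5.3. Proof of (b) under (C1)

By density and contraction we may take $u_0\in X$ with compact support. Let $\chi_k$ be smooth, concave, nondecreasing and eventually constant, with $\chi_k(s)=s$ for $s\le k$. Test (1) with $\chi_k(|x|^2/2)$, whose Laplacian is at most $d$. This is allowed because mass is conserved.

We have $\beta(u)\le Cu$ along the orbit, and $(x\cdot D)^+$ is bounded. Letting $k\to\infty$ therefore gives

$$\int_0^T\!\!\int(x\cdot D)^-\,u\,dx\,dt\le C(1+T).$$

By (a), for large $r$,

$$\int_{B_r}U=\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{B_r}u\ \ge\ \|u_0\|-\frac C{\inf_{|x|\ge r}(x\cdot D)^-}.$$

So $\|U\|=\|u_0\|$, and (4) gives convergence in $L^1$. ∎

### 5.4. Proof of (b) under (C2), and of (d) and (e)

Set $g(0)=g(0+)\in[-\infty,0)$. With $c_1=\max_{[0,1]}\beta'/b_0$, we have $g(r)\ge c_1\log r$ on $(0,1]$.

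Let $u,f\in X$ satisfy (5). Write

$$H=g(u)+\Phi,\qquad j=\nabla w+ub(u)\nabla\Phi,\qquad T(s)=\min(s_+,1).$$

We claim that for every $\mu\in\mathbb R$,

$$\int(u-f)\,T(H-\mu)+\lambda\int_{\{u>0,\ \mu<H<\mu+1\}}\frac{|j|^2}{ub(u)}\le0. \tag{13}$$

To prove this, test (12) with $\zeta_\varepsilon=T(g(u\vee\varepsilon)+\Phi-\mu)$, where $0<\varepsilon<1$. This function equals $1$ outside the compact set $K_\varepsilon=\{\Phi\le\mu+1-g(\varepsilon)\}$. By (C2) with $\alpha=1/(2c_1)$, we have $|K_\varepsilon|\le C\varepsilon^{-1/2}$.

On $\{u>\varepsilon\}$,

$$j\cdot\nabla\zeta_\varepsilon=1_{\{\mu<H<\mu+1\}}\frac{|j|^2}{ub(u)}.$$

On $\{u\le\varepsilon\}$,

$$j\cdot\nabla\zeta_\varepsilon\ge-\|D\|_\infty|\nabla w|\,1_{K_\varepsilon}.$$

Testing (12) with $\beta(u\wedge\varepsilon)$ gives $\int_{\{u\le\varepsilon\}}|\nabla w|^2\le C\varepsilon$. So the set $\{u\le\varepsilon\}$ contributes at least $-C\varepsilon^{1/4}$. Letting $\varepsilon\to0$ proves (13).

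*Proof of (b).* Let

$$X_\mu=\{f\in X:\ g(f)+\Phi\le\mu\text{ a.e. on }\{f>0\}\}.$$

Let $f\in X_\mu$ and $u=J_\lambda f$. On $\{H>\mu\}$ we have $u\ge f$, strictly where $u>0$. So (13) forces $u\in X_\mu$. Hence $J_\lambda$, and therefore $S_t$, preserves $X_\mu$.

Every compactly supported $u_0\in X$ lies in some $X_\mu$. Its orbit then satisfies

$$u(t)\le e^{(\mu-\Phi)/c_1}\quad\text{on }\{\Phi>\mu\}.$$

So the orbit is tight, and (a) gives convergence in $L^1$. General data follow by density.

*Proof of (d).* Take $u=f=U$ in (13). Since $\mu$ is arbitrary, $j=0$ a.e. on the open set $\{U>0\}$. There $j=Ub(U)\nabla(g(U)+\Phi)$, so $g(U)+\Phi$ is constant on each component.

If (6) holds, then $g(0+)=-\infty$, so a component can have no boundary point. For $u_0\ne0$ this gives $U=g^{-1}(\mu-\Phi)$ on $\mathbb R^d$. The mass of this function is strictly increasing in $\mu$.

*Proof of (e).* Now $g(0+)$ is finite. Take balls $B_\pm\Subset\{\pm x_1>1\}$ of volume one. Choose a smooth $\Phi$ that vanishes on $B_\pm$, exceeds $-g(0+)$ on the slab $\{|x_1|\le1\}$, and equals $|x|$ for large $|x|$.

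For $\theta\in[0,1]$, the density $\theta1_{B_+}+(1-\theta)1_{B_-}$ belongs to $X_0$. Every element of $X_0$ vanishes on the slab. So the mass in $\{x_1>0\}$ stays equal to $\theta$ along the orbit. By (b), different values of $\theta$ give different stationary probability densities. ∎

### 5.5. Proof of (c)

Let $U,V\ge0$ be steady states with the same positive mass. Both are bounded and continuous by (a). Put $w=\beta(U)$ and $R=\|U\|_\infty$.

*Step 1: the set $\{U>0\}$ has a component of full measure.* Let

$$k_\varepsilon(r)=\int_r^R\frac{\beta'(s)}{(s+\varepsilon)^2}\,ds\le\frac{c_2}{r+\varepsilon},\qquad c_2=\max_{[0,R]}\beta'.$$

Test the stationary equation with $\eta^2k_\varepsilon(U)$, where $\eta\in C_c^\infty$. With $Y=|\nabla w|/(U+\varepsilon)$, we get

$$\int\eta^2Y^2\le L\int\eta^2Y+2c_2\int|\eta||\nabla\eta|(Y+L).$$

So $\int\eta^2Y^2$ is bounded uniformly in $\varepsilon$. Thus $1_{\{U>0\}}|\nabla w|/U\in L^2_{\rm loc}(\mathbb R^d)$.

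Let $O$ be a component of $\{U>0\}$, and define

$$\phi_k=1_O\min\{1,(1+\Gamma(U)/k)_+\}.$$

By (6), $\Gamma(0+)=-\infty$, so $\phi_k$ vanishes near $\partial O$. Hence $\phi_k\in H^1_{\rm loc}$, and

$$|\nabla\phi_k|\le\frac{1_O|\nabla w|}{dLkU}\to0\quad\text{in }L^2_{\rm loc}.$$

Since $\phi_k\to1_O$, the function $1_O$ is a.e. constant. So $O$ has full measure.

*Step 2: $U$ and $V$ are ordered.* By Lemma 4, $W=U\wedge V$ is a steady state. The function $z=\beta(U)-\beta(W)\ge0$ lies in $H^1$ and solves

$$\operatorname{div}(\nabla z-z\,\mathbf c)=0,\qquad\mathbf c=D\,\frac{b(U)U-b(W)W}{\beta(U)-\beta(W)}\,1_{\{W<U\}}.$$

The field $\mathbf c$ is locally bounded in $O$. Indeed, for each $\delta>0$, the quotient $(\beta(r)-\beta(s))/(r-s)$ has a positive lower bound on $\{\delta\le r\le R,\ 0\le s<r\}$.

Harnack's inequality for nonnegative weak solutions with bounded coefficients [GT, Theorem 8.20] shows that either $z\equiv0$ or $z>0$ throughout $O$. So either $U\le V$ a.e. or $V<U$ a.e. Since the masses agree, $U=V$. This completes the proof of Theorem 3. ∎
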